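\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimb}{dim_B}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\one{\mathbf 1}

\begin{document}

\title[Sets that are not tube null for convex curves]{Sets of dimension one that are not tube null for convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact planar set of Hausdorff and box dimension $1$ that cannot be covered by neighbourhoods of convex curves of small total width. This disproves a conjecture of Shmerkin and Suomala and lowers their bound $5/3$ to the least possible value. In $\R^d$ the construction gives a set of dimension $d-1$. It applies to $C^{1,\alpha}$ curves for every $\alpha>0$, and even to curves whose tangents have modulus of continuity $(\log\frac1r)^{-A}$ with $A$ large. The main tool is the flattening of oblique segments in Bedford-McMullen carpets, which Xiao used to exclude oblique self-embeddings.

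In the opposite direction, we prove that when $A<1/3$, every subset of $\R^d$ of Hausdorff dimension less than $d$ admits such covers by curves with this modulus.
\end{abstract}

\maketitle

\section{Introduction}

The size of a set can be tested by covering it with thin tubes instead of small balls. The outcome depends on which curves may serve as the cores of the tubes, since a flexible curve can bend towards the places where the set is concentrated. This paper asks how much flexibility is needed before all sets of small dimension have cheap covers. We write $X(r)$ for the open $r$-neighbourhood of a set $X\subset\R^d$, and always assume $d\geq2$.

\begin{definition}
Let $\F$ be a family of curves in $\R^d$. A set $K\subset\R^d$ is \emph{$\F$-tube null} if for every $\varepsilon>0$ there are countably many $\Gamma_i\in\F$ and $r_i>0$ such that $K\subset\bigcup_i\Gamma_i(r_i)$ and $\sum_ir_i^{d-1}<\varepsilon$.
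\end{definition}

If every point lies on a member of $\F$, then all sets of Hausdorff dimension less than $d-1$ are $\F$-tube null. On the other hand, $K$ is not $\F$-tube null if it carries a probability measure $\mu$ with $\mu(\Gamma(r))\leq Cr^{d-1}$ for all $\Gamma\in\F$ and $r>0$.

For the family of lines, the notion comes from the work of Carbery, Soria and Vargas~\cite{CSV07} on the localisation of spherical Fourier integrals. The von Koch curve~\cite{Har11} and the Sierpi\'nski carpet~\cite{PSSW} are tube null in this sense. Shmerkin and Suomala~\cite{SS15} constructed random sets of dimension $d-1$ that are not. In the plane they did the same for algebraic curves of bounded degree; see~\cite{SS18} for further finite-dimensional families. At the other extreme, Alberti, Cs\"ornyei and Preiss~\cite[Theorem 2]{ACP05} proved that every planar set of zero area is tube null for the family of $1$-Lipschitz graphs over the two axes.

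Shmerkin and Suomala asked how large $\F$ can be if some set of less than full dimension is to fail to be $\F$-tube null. Their test case was the family $\mathcal C$ of graphs of convex functions on $[0,1]$.

\begin{theorem}[{\cite[Section 1.2]{SS15}}]\label{thm:SS}
For each $\beta\in(5/3,2)$, some planar set of positive and finite $\beta$-dimensional Hausdorff measure is not $\mathcal C$-tube null.
\end{theorem}

Their proof combines a large deviation bound for one curve with a union bound over a net of curves, and so it is limited by the size of the family. They expected that it could be pushed to $\beta>3/2$. They also conjectured that $5/3$ cannot be replaced by $1$; that is, for some $\delta>0$, every set of Hausdorff dimension $1+\delta$ is $\mathcal C$-tube null. We know of no later improvement of Theorem~\ref{thm:SS}. Our first result shows that the conjecture is false. By a \emph{convex curve} we mean any subset of the boundary of a planar convex set.

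\begin{theorem}\label{thm:main1}
There are a compact set $K\subset[0,1]^2$ with $\dimh K=\dimb K=1$, a probability measure $\mu$ on $K$ and a constant $C$ such that $\mu(\Gamma(r))\leq Cr$ for every convex curve $\Gamma$ and every $r>0$. In particular, $K$ is not $\mathcal C$-tube null.
\end{theorem}

Enlarging $K$ gives examples of every dimension in $[1,2]$, and no smaller dimension is possible. Convexity enters the proof only through a weak bound on how often a curve can change direction.

\begin{definition}
A \emph{curve of length $L$} is a map $\gamma(s)=\gamma(0)+\int_0^sT$, $0\leq s\leq L$, where the \emph{tangent} $T$ is a Borel map into the unit sphere of $\R^d$. We write $\Gamma$ for its image. For $\theta>0$, let $N_\gamma(\theta)$ be the largest number of non-overlapping subintervals of $[0,L]$, each of which contains points $s,s'$ with $|T(s)-T(s')|>\theta$.
\end{definition}

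\begin{theorem}\label{thm:main2}
Let $A_d:=80d^3(d+4)$. There are a compact set $K\subset[0,1]^d$ with $\dimh K=\dimb K=d-1$, a probability measure $\mu$ on $K$ and a constant $C$ with the following property. If a curve $\gamma$ of length $L$ and a number $B\geq0$ satisfy
\begin{equation}\label{eq:turning}
N_\gamma(\theta)\leq B\exp(\theta^{-1/A_d}),\quad 0<\theta\leq1,
\end{equation}
then $\mu(\Gamma(r))\leq C(1+L+B)r^{d-1}$ for all $r>0$.
\end{theorem}

Condition~\eqref{eq:turning} holds for curves of finite total curvature and for $C^{1,\alpha}$ curves with any $\alpha>0$ (Lemma~\ref{lem:turning}). One consequence is that $K$ has no exceptional smooth projections.

\begin{corollary}\label{cor:proj}
Let $K,\mu$ be as in Theorem~\ref{thm:main2} and let $\alpha>0$. Suppose $F$ is a $C^{1,\alpha}$ map from a neighbourhood of $K$ to $\R^{d-1}$ whose derivative has rank $d-1$ on $K$. Then the image of $\mu$ under $F$ has a bounded density. In particular, $F(K)$ has positive Lebesgue measure.
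\end{corollary}

Finally, we return to the question of how large $\F$ can be. For $A>0$, put $\omega_A(r):=(\log(3+1/r))^{-A}$. Let $\F_A$ be the family of curves of length at most $2$ with $|T(s)-T(s')|\leq\omega_A(|s-s'|)$ for all $s\neq s'$. The critical dimension moves all the way from $d$ to $d-1$ within this scale of families.

\begin{theorem}\label{thm:main3}
\,
\begin{enumerate}
\item If $A\geq A_d$, then some compact subset of $\R^d$ of Hausdorff and box dimension $d-1$ is not $\F_A$-tube null.
\item If $0<A<1/3$, then every subset of $\R^d$ of Hausdorff dimension less than $d$ is $\F_A$-tube null.
\end{enumerate}
\end{theorem}

Let us describe the proofs. The starting point is an idea from Xiao's work on self-embeddings of Bedford-McMullen carpets~\cite[Proposition 2.2 and Section 4]{Xiao}. In a carpet built on an $n\times m$ grid with $n>m$, pulling a segment back from a level-$k$ rectangle to the unit square multiplies its slope by $(m/n)^k$. An oblique segment therefore becomes so flat that it runs along a single row of the pattern. Xiao uses this to force the segment into a hole. We use it to count. If all rows contain the same number of selected rectangles, then it does not matter which row the segment enters. Moreover, the argument needs a bound on the slope but no straightness. It thus treats all Lipschitz graphs in a cone at once, and no union bound is required.

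Curves that are almost parallel to the long sides of the rectangles are not flattened immediately. They follow columns at first and rows later, and they gain mass at the levels in between. We bound this gain and then dilute it by averaging many sheared copies of the carpet, in such a way that each direction is exceptional for at most $d-1$ copies. Repeating the construction at smaller and smaller scales gives Theorem~\ref{thm:main2}. Related devices appear elsewhere: Horton~\cite{Hor83} used repeated flattening to control convex polygons in finite point sets, and Cairo~\cite{Cai25} used points on the moment curve to make each direction exceptional only boundedly often.

Theorem~\ref{thm:main3}(2) needs a different argument. Following~\cite{ACP05}, we consider the longest time that a path in a given cone can spend in the set before reaching a given point. If these times are short for several cones, the symmetry of second derivatives forces the set to be nearly equidistributed. A qualitative principle of this kind underlies Alberti's rank-one theorem~\cite{Alb93} and its extension by De Philippis and Rindler~\cite{DR16}. We make it quantitative with de Bruijn's entropy identity for the heat flow (see~\cite{Sta59}).

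Section~\ref{sec:pre} fixes notation and introduces the sponges that we use. Section~\ref{sec:flat} contains the flattening estimates. In Section~\ref{sec:regular} we prove Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main3}(1), as well as Corollary~\ref{cor:proj}. Theorem~\ref{thm:main3}(2) is proved in Section~\ref{sec:rough}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We write $|X|$ for the Lebesgue measure of a set $X$, and $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts of $x\in\R$. \emph{Periodic} means $\Z^d$-periodic. The \emph{mean} of a periodic function and the \emph{density} of a periodic set are taken over $[0,1)^d$. A \emph{path} is a Lipschitz map from a compact interval to $\R^d$, not necessarily of unit speed. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. For basic facts about dimensions, see~\cite{Fal14}.

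\subsection{Curves: general observations}

\begin{lemma}\label{lem:turning}
Let $\gamma$ be a curve of length $L$ and let $0<\theta\leq1$.
\begin{enumerate}
\item If $T$ has total variation $V$, then $N_\gamma(\theta)\leq V/\theta$.
\item If $|T(s)-T(s')|\leq H|s-s'|^\alpha$ for all $s,s'$, then $N_\gamma(\theta)\leq L(H/\theta)^{1/\alpha}$.
\item If $\gamma\in\F_A$, then $N_\gamma(\theta)\leq2\exp(\theta^{-1/A})$.
\end{enumerate}
In particular, \eqref{eq:turning} holds with $B=CV$ in case (1), and with $B=C(d,\alpha)LH^{1/\alpha}$ in case (2).
\end{lemma}
\begin{proof}
Consider an interval counted by $N_\gamma(\theta)$. In case (1) it contributes more than $\theta$ to the variation. In cases (2) and (3) its length exceeds $(\theta/H)^{1/\alpha}$ and $\exp(-\theta^{-1/A})$, respectively. The last statement holds because $\exp(\theta^{-1/A_d})$ grows faster than any power of $1/\theta$.
\end{proof}

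For a Borel function $f\geq0$ and a curve $\gamma$ of length $L$, put
\[
X_\gamma(f):=\sup_{y\in\R^d}\int_0^Lf(\gamma(s)+y)\,ds.
\]
Because of the supremum, $X_\gamma(f*\varphi)\leq X_\gamma(f)$ for every probability density $\varphi$.

\begin{lemma}\label{lem:tube}
If $0<r\leq L$, then $\int_{\Gamma(r)}f\leq Cr^{d-1}X_\gamma(f)$.
\end{lemma}
\begin{proof}
For $z\in\Gamma(r)$, the set $\{s:|z-\gamma(s)|<2r\}$ contains an interval of length $r$. By Fubini's theorem,
\[
r\int_{\Gamma(r)}f\leq\int_{|y|<2r}\int_0^Lf(\gamma(s)+y)\,ds\,dy\leq Cr^dX_\gamma(f).\qedhere
\]
\end{proof}

\subsection{Sponges: cells and rows}\label{subsec:sponge}

Fix an integer $a\geq d$ and set
\begin{equation}\label{eq:parameters}
t:=a^2,\qquad m:=2^a,\qquad n_l:=2^{d-l}m\quad(1\leq l\leq d),\qquad M:=2^{10d^3t}.
\end{equation}
We will use without comment that $M$ exceeds each of $8d\,2^{(d-1)t}$, $4n_1$, $3^d$ and $(dt)^2$.

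For $k\geq0$, a \emph{level-$k$ cell} is a box of the form $\prod_l[i_ln_l^{-k},(i_l+1)n_l^{-k})$ with $i_l\in\Z$. It is \emph{selected} if its points satisfy
\begin{equation}\label{eq:congruence}
\lfloor n_1^jx_1\rfloor+\cdots+\lfloor n_d^jx_d\rfloor\equiv0\pmod m,\quad1\leq j\leq k.
\end{equation}
All level-$0$ cells are selected. When $d=2$, the selected cells are the construction rectangles of a Bedford-McMullen carpet on the $2m\times m$ grid, repeated periodically.

A \emph{row in direction $l$} of a level-$(k-1)$ cell consists of $n_l$ of its level-$k$ subcells that differ only in the $l$-th coordinate. Since $m$ divides $n_l$, every such row of a selected cell contains exactly $n_l/m$ selected subcells. In particular, the union of the selected level-$t$ cells has density $m^{-t}$.

To keep a path from switching between adjacent rows, we remove thin margins. Let $E$ be the set of points $x$ that lie in a selected level-$t$ cell and satisfy
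\begin{equation}\label{eq:margin}
\{n_l^kx_l\}\geq1/M,\quad2\leq l\leq d,\ 1\leq k\leq t.
\end{equation}

\begin{lemma}\label{lem:E}
The set $E$ is periodic and has the following properties.
\begin{enumerate}
\item Its density lies between $(1-M^{-1/2})m^{-t}$ and $m^{-t}$.
\item Let $x,x'\in E$, $2\leq l\leq d$ and $1\leq k\leq t$. If $|x_l-x_l'|\leq n_l^{-k}/M$, then $\lfloor n_l^kx_l\rfloor=\lfloor n_l^kx_l'\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
Periodicity is clear. For fixed $x_2,\ldots,x_d$, the numbers $x_1\in[0,1)$ satisfying~\eqref{eq:congruence} with $k=t$ form a set of measure $m^{-t}$. Condition~\eqref{eq:margin} does not involve $x_1$, and it fails on a set of density at most $dt/M\leq M^{-1/2}$. This gives (1). For (2), if $\lfloor n_l^kx_l\rfloor<\lfloor n_l^kx_l'\rfloor$, then $n_l^kx_l'\geq\lfloor n_l^kx_l'\rfloor+1/M>n_l^kx_l+1/M$.
\end{proof}

\section{Flattening of almost straight paths}\label{sec:flat}

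We keep the notation of Section~\ref{subsec:sponge}. The first proposition compares the time that a path spends in $E$ with the density of $E$. A path that moves quickly in the first coordinate is flat at every level and gains essentially nothing. Any other almost straight path gains at most a factor $M^{1/2}=2^{O(a^2)}$, which is small compared with the trivial bound $m^t=2^{a^3}$ when $a$ is large.

\begin{proposition}\label{prop:flat}
Let $v\in\R^d$, and let $\gamma\colon[0,1]\to\R^d$ be a path with $|\gamma_l'-v_l|\leq1/M$ almost everywhere for each $l$.
\begin{enumerate}
\item If $|v_1|\geq M^2$ and $|v_l|\leq1$ for $l\geq2$, then $|\gamma^{-1}(E)|\leq(1+1/M)m^{-t}$.
\item If $\max_l|v_l|\geq1/(2d)$, then $|\gamma^{-1}(E)|\leq M^{1/2}m^{-t}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
The function $\gamma_1$ is monotone with $|\gamma_1'|\geq|v_1|-1$. Let $1\leq k\leq t$, let $I$ be an interval of the form $[in_1^{1-k},(i+1)n_1^{1-k})$, and put $J:=\gamma_1^{-1}(I)$. For $l\geq2$ we have $|\gamma_l'|\leq2$, so the oscillation of $\gamma_l$ on $J$ is at most
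\[
\frac{2n_1^{1-k}}{M^2-1}\leq\frac{n_l^{-k}}{M}.
\]
By Lemma~\ref{lem:E}(2), $\lfloor n_l^k\gamma_l\rfloor$ is constant on $J\cap\gamma^{-1}(E)$ for each $l\geq2$. By~\eqref{eq:congruence}, $\lfloor n_1^k\gamma_1\rfloor$ stays in one residue class modulo $m$ on this set. Hence $S:=\gamma_1(\gamma^{-1}(E))$ meets at most $n_1/m$ of the $n_1$ equal subintervals of $I$.

The range of $\gamma_1$ meets at most $|v_1|+3$ intervals $[i,i+1)$. By induction on $k$, the set $S$ is covered by at most $(|v_1|+3)(n_1/m)^t$ intervals of length $n_1^{-t}$. Therefore
\[
|\gamma^{-1}(E)|\leq\frac{|v_1|+3}{|v_1|-1}\,m^{-t}\leq\Big(1+\frac1M\Big)m^{-t}.\qedhere
\]
\end{proof}

In part (2), the direction of the row that the path follows may change with the level. Since the bases $n_l$ are distinct, only a few levels have no such direction.

\begin{proof}[Proof of (2)]
Put $u_l:=|v_l|+1/M$, so that $|\gamma_l'|\leq u_l$. For $0\leq k\leq t$, let
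\[
\sigma_k:=\max_lu_ln_l^k.
\]
Note that $\sigma_0\geq1/(2d)$ and $\sigma_k\geq m\sigma_{k-1}$ for $k\geq1$. If the index $l$ attains $\sigma_k$, then $u_ln_l^k\geq m^k/(2d)$, and so $u_l\geq2^{-(d-1)t}/(2d)\geq4/M$. Thus $\gamma_l$ is monotone with $|\gamma_l'|\geq u_l-2/M\geq u_l/2$. It follows that
\begin{equation}\label{eq:time}
\operatorname{diam}\gamma^{-1}(Q)\leq2/\sigma_k\quad\text{for every level-$k$ cell }Q.
\end{equation}

Let $P_k$ be the number of selected level-$k$ cells met by $\gamma$. We can divide $[0,1]$ into $\lceil\sigma_0\rceil$ intervals on which every coordinate of $\gamma$ oscillates by at most $1$. Hence $P_0\leq2^d(\sigma_0+1)\leq2^d(1+2d)\sigma_0$. Now let $1\leq k\leq t$ and let $l$ attain $\sigma_{k-1}$. There are two cases.

\smallskip
\noindent{\bf Case 1}: $u_{l'}n_{l'}^{k-1}\leq\sigma_{k-1}/(2n_1)$ for all $l'\neq l$. Let $Q$ be a selected level-$(k-1)$ cell. By~\eqref{eq:time}, for $l'\neq l$ the oscillation of $\gamma_{l'}$ on $\gamma^{-1}(Q)$ is at most $2u_{l'}/\sigma_{k-1}\leq n_{l'}^{-k}$. So $\gamma$ meets at most $2^{d-1}$ rows of $Q$ in direction $l$, and each of them has $n_l/m$ selected subcells. Since $\sigma_k\geq n_l\sigma_{k-1}$,
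\[
P_k\leq2^{d-1}\frac{\sigma_k}{m\sigma_{k-1}}P_{k-1}.
\]

\noindent{\bf Case 2}: for some $l'\neq l$,
\begin{equation}\label{eq:critical}
-(a+d)<\log_2\frac{u_{l'}n_{l'}^{k-1}}{u_ln_l^{k-1}}\leq0.
\end{equation}
This is the negation of Case 1, because $2n_1=2^{a+d}$. A cell has at most $n_1^d$ subcells, so
\[
P_k\leq n_1^dP_{k-1}\leq n_1^d\frac{\sigma_k}{m\sigma_{k-1}}P_{k-1}.
\]
For a fixed pair $l\neq l'$, the middle term of~\eqref{eq:critical} is an arithmetic progression in $k$ whose difference is the nonzero integer $l-l'$. Thus Case 2 occurs for at most $d^2(a+d)$ values of $k$.

\smallskip
We multiply these estimates and use~\eqref{eq:time} with $k=t$. Since $n_1\leq2^{a+d}$ and $(a+d)^2\leq4t$, we obtain
\[
|\gamma^{-1}(E)|\leq\frac{2P_t}{\sigma_t}\leq2^{d+1}(1+2d)\,2^{(d-1)t}\,2^{4d^3t}m^{-t}\leq2^{5d^3t}m^{-t}=M^{1/2}m^{-t}.\qedhere
\]
\end{proof}

We now average $M$ sheared copies of $E$. For any direction, part (1) applies to all but $d-1$ of the copies, and part (2) shows that the others contribute little.

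\begin{proposition}\label{prop:W}
Let $\theta:=M^{-d-4}$ and $\delta:=2^{-a^3}M^{-d-3}$. There is a periodic Borel function $W$ with $0\leq W\leq2^{a^3}$ such that:
\begin{enumerate}
\item the mean of $W$ lies between $1-M^{-1/2}$ and $1$;
\item if $e$ is a unit vector and $\gamma\colon[0,1]\to\R^d$ is a path with $|\gamma'-e|\leq\theta$ almost everywhere, then $\int_0^1W(\gamma(s))\,ds\leq1+dM^{-1/2}$;
\item the $2\delta$-neighbourhood of $\{W>0\}$ has density at most $M^22^{-a^3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq j\leq M$, put $s_j:=j/M$ and $\nu_j:=(1,s_j,\ldots,s_j^{d-1})$, and define
\[
S_jx:=(M^{d+2}\,\nu_j\cdot x,\,x_2,\ldots,x_d),\qquad W(x):=\frac{m^t}{M}\sum_{j=1}^M\one_E(S_jx).
\]
Each $S_j$ is a nonsingular integer matrix, so it induces a map of $\R^d/\Z^d$ that preserves Lebesgue measure. Hence $W$ is periodic, and (1) follows from Lemma~\ref{lem:E}(1). Also $W\leq m^t=2^{a^3}$. We note that
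\begin{equation}\label{eq:norm}
\text{every coordinate of $S_jx$ has absolute value at most }\sqrt d\,M^{d+2}|x|.
\end{equation}

To prove (2), we first claim that $|\nu_j\cdot e|<M^{-d}$ for at most $d-1$ indices $j$. Otherwise the polynomial $\sum_le_ls^{l-1}$ has absolute value less than $M^{-d}$ at $d$ points of $[0,1]$ that are $1/M$-separated. Lagrange interpolation then gives
\[
1\leq\sum_l|e_l|\leq d\cdot M^{-d}\cdot2^{d-1}M^{d-1}<1,
\]
which is absurd.

Fix $j$ and put $v:=S_je$. By~\eqref{eq:norm}, the path $S_j\gamma$ satisfies the velocity assumption of Proposition~\ref{prop:flat}. If $|\nu_j\cdot e|\geq M^{-d}$, then part (1) of that proposition applies. Part (2) applies for every $j$. Indeed, if $|e_l|<1/(2d)$ for all $l\geq2$, then $|e_1|\geq3/4$, so $|\nu_j\cdot e|\geq1/4$ and $|v_1|\geq1$. Consequently
\[
\int_0^1W(\gamma(s))\,ds\leq1+\frac1M+\frac{(d-1)M^{1/2}}{M}\leq1+dM^{-1/2}.
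\]

For (3), let $x$ lie within distance $2\delta$ of $\{W>0\}$. By~\eqref{eq:norm}, for some $j$ the point $S_jx$ differs from a point of $E$ by at most $2\sqrt d\,2^{-a^3}/M\leq n_1^{-t}$ in each coordinate. So $S_jx$ lies in the concentric triple of a selected level-$t$ cell. The union of these triples has density at most $3^dm^{-t}$. Summing over $j$ gives the bound $3^dMm^{-t}\leq M^22^{-a^3}$.
\end{proof}

\section{The case of regular curves}\label{sec:regular}

\subsection{Construction of the measure}

For $k\geq1$, let $a_k$ be the least integer with $a_k\geq d$ and $a_k^2\geq\log_2k$. Then $a_k\to\infty$ and $a_k^2\leq d^2+4\log_2k$. Let $M_k,\theta_k,\delta_k,W_k$ be given by~\eqref{eq:parameters} and Proposition~\ref{prop:W} with $a=a_k$. We have
\begin{equation}\label{eq:growth}
M_k\geq k^{10d^3}\quad\text{and}\quad\theta_k^{-1}\leq Ck^{A_d/2}.
\end{equation}
Define scales by
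\[
h_0:=1,\qquad r_k:=h_{k-1}/M_k,\qquad h_k:=\delta_kr_k.
\]
Let $\varphi_h$ be the uniform probability density on the ball of radius $h$ about the origin. Starting from $f_0:=\one_{[0,1]^d}$, put
\[
g_k:=f_{k-1}*\varphi_{h_{k-1}},\qquad f_k(x):=g_k(x)\,W_k(x/r_k).
\]

The smoothing makes $g_k$ behave like a constant on each period of the next factor. More precisely, write $\tau_k:=\sqrt d/M_k$ and $g_k^\pm:=(1\pm\tau_k)^df_{k-1}*\varphi_{(1\pm\tau_k)h_{k-1}}$. Comparing the balls of integration, we see that
\begin{equation}\label{eq:sandwich}
g_k^-(y)\leq g_k(x)\leq g_k^+(y)\quad\text{whenever }|x-y|\leq\sqrt d\,r_k.
\end{equation}

\begin{lemma}\label{lem:mass}
For all $k\geq1$, we have $c\leq\int f_k\leq C$ and $r_k\sup f_k\leq C2^{-k}$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:sandwich} and Proposition~\ref{prop:W}(1) on each cube of the grid of side $r_k$, and sum over the cubes. This gives
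\[
(1-M_k^{-1/2})(1-\tau_k)^d\int f_{k-1}\leq\int f_k\leq(1+\tau_k)^d\int f_{k-1}.
\]
The first statement follows, since $\sum_kM_k^{-1/2}<\infty$ by~\eqref{eq:growth}. Next, $\sup f_k\leq2^{a_k^3}\sup f_{k-1}$ and $h_k\leq2^{-a_k^3}h_{k-1}/4$. Thus $h_k\sup f_k\leq4^{-k}$ for all $k\geq0$. As $r_k\leq h_{k-1}/4$, we get $r_k\sup f_k\leq2^{a_k^3}4^{-k}$. This is at most $C2^{-k}$ because $a_k^3=o(k)$.
\end{proof}

Let $Z_k:=\{f_k>0\}$. Since $Z_k\subset Z_{k-1}(h_{k-1})$ and $h_k\leq h_{k-1}/4$, we have $Z_j\subset Z_k(4h_k/3)$ for $j\geq k$. In particular, the sets $Z_k$ lie in a fixed ball. By Lemma~\ref{lem:mass}, a subsequence of the measures $f_k\,dx$ converges weakly to a nonzero finite measure. Let $\mu$ be its normalisation to a probability measure, and let $K$ be the support of $\mu$. Then $K\subset Z_k(3h_k/2)$ for every $k$.

\begin{lemma}\label{lem:box}
The upper box dimension of $K$ is at most $d-1$.
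\end{lemma}
\begin{proof}
Put $U_k:=|Z_k(2h_k)|$. The set $Z_k(2h_k)$ is contained in $Z_{k-1}(h_{k-1}+2h_k)$. Every grid cube of side $r_k$ that meets the latter set lies in $Z_{k-1}(2h_{k-1})$, because $2h_k+\sqrt d\,r_k\leq h_{k-1}$. By Proposition~\ref{prop:W}(3), $Z_k(2h_k)$ fills a proportion at most $M_k^22^{-a_k^3}$ of each such cube. Hence
\[
U_k\leq M_k^2\,2^{-a_k^3}U_{k-1},\quad\text{while}\quad h_k=M_k^{-d-4}\,2^{-a_k^3}h_{k-1}.
\]
Since $\log M_k=o(a_k^3)$, it follows that $|K(h_k/2)|\leq U_k\leq h_k^{1-o(1)}$. Moreover, $\log h_{k+1}/\log h_k\to1$, because $a_{k+1}^3=o(k)$ and $h_k\leq4^{-k}$. Therefore $|K(r)|\leq r^{1-o(1)}$ as $r\to0$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

At step $k$ we cut the curve into arcs of length $r_k$. On an almost straight arc, the new factor barely increases the integral. The remaining arcs are few, and each of them carries exponentially little mass.

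\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\gamma$ satisfy~\eqref{eq:turning}. Extending it by a segment in the direction $T(L)$ does not change $N_\gamma$, so we may assume $L\geq1$. Fix $k\geq1$ and $y\in\R^d$. Divide $[0,L]$ into intervals of length $r_k$ and at most one shorter interval. Call an interval $J$ of length $r_k$ \emph{straight} if $|T(s)-T(s')|\leq\theta_k$ for all $s,s'\in J$.

Let $J=[s_0,s_0+r_k]$ be straight. Proposition~\ref{prop:W}(2) applies to the path $s\mapsto(\gamma(s_0+r_ks)+y)/r_k$ with $e=T(s_0)$. Together with~\eqref{eq:sandwich}, it gives
\begin{align*}
\int_Jf_k(\gamma(s)+y)\,ds&\leq(1+dM_k^{-1/2})\,r_k\sup_{s\in J}g_k(\gamma(s)+y)\\
&\leq(1+dM_k^{-1/2})\int_Jg_k^+(\gamma(s)+y)\,ds.
\end{align*}
Recall that $X_\gamma(g_k^+)\leq(1+\tau_k)^dX_\gamma(f_{k-1})$. There are at most $1+N_\gamma(\theta_k)$ other intervals, and by Lemma~\ref{lem:mass} each contributes at most $C2^{-k}$. By~\eqref{eq:turning} and~\eqref{eq:growth}, $N_\gamma(\theta_k)\leq B\exp(C\sqrt k)$. We conclude that
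\[
X_\gamma(f_k)\leq(1+dM_k^{-1/2})(1+\tau_k)^dX_\gamma(f_{k-1})+C2^{-k}\big(1+B\exp(C\sqrt k)\big).
\]
The factors in the first term have a convergent product, the last terms are summable, and $X_\gamma(f_0)\leq L$. Hence $X_\gamma(f_k)\leq C(1+L+B)$ for all $k$.

For $r\leq1$, Lemma~\ref{lem:tube} and the openness of $\Gamma(r)$ now give $\mu(\Gamma(r))\leq C(1+L+B)r^{d-1}$. For $r>1$ this bound is trivial.

Applying the bound to unit segments shows that balls of radius $r$ have $\mu$-measure at most $Cr^{d-1}$. Thus $\dimh K\geq d-1$, and Lemma~\ref{lem:box} yields $\dimh K=\dimb K=d-1$. Finally, we move $K$ into $[0,1]^d$ by a homothety. This only changes the constant, as $N_\gamma$ is invariant under homotheties.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $K$ and $\mu$ from Theorem~\ref{thm:main2} with $d=2$. We may assume that $r\leq1$ and that $\Gamma$ is the boundary of a closed convex set $D$. Only the points of $\Gamma$ in $Q:=[-1,2]^2$ can lie within distance $r$ of $K$, and these belong to the boundary of $D\cap Q$. That boundary either lies in a segment of length $12$, or is a closed curve of length at most $12$ whose tangent has total variation at most $2\pi$. Now apply Lemma~\ref{lem:turning}(1) and Theorem~\ref{thm:main2}. The graph of a convex function lies in the boundary of its epigraph, so $K$ is not $\mathcal C$-tube null.
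\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(1)]
By Lemma~\ref{lem:turning}(3), every curve in $\F_A$ satisfies~\eqref{eq:turning} with $B=2$ when $A\geq A_d$. So the set in Theorem~\ref{thm:main2} is not $\F_A$-tube null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
In this proof, constants may depend on $F$. Near a given point of $K$, append a linear coordinate to $F$. This gives a bi-Lipschitz $C^{1,\alpha}$ diffeomorphism $\Phi$ from a neighbourhood $O$ onto a bounded box $Q\times I\subset\R^{d-1}\times\R$, whose inverse has an $\alpha$-H\"older derivative. The curves $\Phi^{-1}(\{y\}\times I)$, $y\in Q$, have bounded length and uniformly H\"older tangents.

If a ball $D\subset\R^{d-1}$ of radius $r$ contains a point $y\in Q$, then $O\cap F^{-1}(D)$ lies in the $Cr$-neighbourhood of the curve corresponding to $y$. If $D$ misses $Q$, this set is empty. By Lemma~\ref{lem:turning}(2) and Theorem~\ref{thm:main2}, $\mu(O\cap F^{-1}(D))\leq Cr^{d-1}$. Finitely many such neighbourhoods cover $K$, and the result follows.
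\end{proof}

\section{The case of rough curves}\label{sec:rough}

Proposition~\ref{prop:W} exhibits sets of very small density in which almost straight paths spend hardly more time than average. We now show that some gain is unavoidable, and that the gain is a power of the density. For a unit vector $e$ and $0<\eta\leq1$, put
\[
V_{e,\eta}:=\{v\in\R^d:v\cdot e=1,\ |v-e|\leq\eta\}.
\]
An \emph{$(e,\eta)$-path} is a path whose velocity lies in $V_{e,\eta}$ almost everywhere.

\begin{lemma}\label{lem:entropy}
Let $\rho_\tau$ and $q_\tau$, $\tau>0$, be positive smooth solutions of the heat equation on $\R^d/\Z^d$. Then
\[
\frac{d}{d\tau}\int\rho\log\frac\rho q=-\int\Big|\nabla\log\frac\rho q\Big|^2\rho.
\]
\end{lemma}
\begin{proof}
This is the relative form of de Bruijn's identity. With $\psi:=\log(\rho/q)$, the derivative equals $\int\psi\Delta\rho-\int(\rho/q)\Delta q$. Integration by parts turns it into $-\int\rho\,\nabla\psi\cdot(\nabla\log\rho-\nabla\log q)$.
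\end{proof}

\begin{proposition}\label{prop:longpath}
There is $c_0=c_0(d)>0$ with the following property. Let $0<\eta\leq1$, and let $G$ be a non-empty periodic open set of density $\varepsilon$. Then there are a unit vector $e$ and an $(e,\eta)$-path $\gamma\colon[0,1]\to\R^d$ with $|\gamma^{-1}(G)|\geq\frac12\varepsilon^{1-c_0\eta^3}$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be an $\eta/(4\sqrt d)$-dense subset of a fixed great circle of the unit sphere, with $\#\mathcal E\leq C/\eta$. Every $g\in\R^d$ is orthogonal to some point of this circle, so
\begin{equation}\label{eq:net}
|g\cdot e|\leq\frac{\eta|g|}{4\sqrt d}\quad\text{for some }e\in\mathcal E.
\end{equation}
Let $w>0$ be the supremum of $|\gamma^{-1}(G)|$ over all $e\in\mathcal E$ and all $(e,\eta)$-paths defined on $[0,1]$. It suffices to show that $w\geq\varepsilon^{1-c_0\eta^3}$.

Let $\rho_\tau$ be the solution of the heat equation on the torus with initial value $\varepsilon^{-1}\one_G$, and put $g:=\nabla\log\rho$. We have $0<\rho_\tau\leq1/\varepsilon$. Also $\rho_\tau\to\varepsilon^{-1}\one_G$ in $L^1$ as $\tau\to0$, and $\rho_\tau\to1$ uniformly as $\tau\to\infty$. So Lemma~\ref{lem:entropy} with $q=1$ gives
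\begin{equation}\label{eq:total}
\int_0^\infty\!\!\int|g|^2\rho\,dx\,d\tau=\log\frac1\varepsilon.
\end{equation}

Fix $e\in\mathcal E$ and define
\[
u(x):=\sup\big(|\gamma^{-1}(G)|-wS\big),
\]
where the supremum is over all $S\geq0$ and all $(e,\eta)$-paths $\gamma\colon[0,S]\to\R^d$ ending at $x$. Cutting such a path into $\lceil S\rceil$ pieces shows that $0\leq u\leq w$. The function $u$ is periodic. It is lower semicontinuous by Fatou's lemma, since $G$ is open. Appending a segment to a path, we find that
\[
u(x+sv)-u(x)+ws\geq\int_0^s\one_G(x+s'v)\,ds',\quad v\in V_{e,\eta},\ s>0.
\]
Let $u_\tau$ be the heat evolution of $u$. Convolve this inequality with the heat kernel, divide by $ws$ and let $s\to0$. We obtain
\[
q_{e,v}:=1+\frac{\partial_vu_\tau}{w}\geq\frac\varepsilon w\,\rho_\tau>0,\quad v\in V_{e,\eta}.
\]
Each $q_{e,v}$ solves the heat equation and has mean $1$. By Jensen's inequality and the last display, $0\leq\int\rho\log(\rho/q_{e,v})\leq\log(w/\varepsilon)$ at all times. Writing $z_{e,v}:=\nabla\log q_{e,v}-g$, we deduce from Lemma~\ref{lem:entropy} that
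\begin{equation}\label{eq:relative}
\int_0^\infty\!\!\int|z_{e,v}|^2\rho\,dx\,d\tau\leq\log\frac w\varepsilon.
\end{equation}

It remains to bound $g$ pointwise by finitely many of the $z_{e,v}$. For each $e\in\mathcal E$, fix an orthonormal basis $\mathcal B_e$ of $e^\perp$. Let $b\in\mathcal B_e$ and $v:=e+\eta b$. The functions $q_{e,e+\eta b}$ and $q_{e,e-\eta b}$ are positive and have average $q_{e,e}$. Hence $\lambda:=q_{e,v}/q_{e,e}$ lies in $(0,2)$. The symmetry of the second derivatives of $u_\tau$ gives $\partial_vq_{e,e}=\partial_eq_{e,v}$. After division by $q_{e,e}$, this reads
\[
(g+z_{e,e})\cdot(e+\eta b)=\lambda\,(g+z_{e,v})\cdot e.
\]
Therefore
\[
\eta|g\cdot b|\leq|g\cdot e|+2|z_{e,v}|+2|z_{e,e}|.
\]
At a given point $(x,\tau)$, choose $e$ as in~\eqref{eq:net}, and then choose $b\in\mathcal B_e$ with $|g\cdot b|\geq|g|/(2\sqrt d)$. We get $\eta|g|\leq8\sqrt d\,(|z_{e,v}|+|z_{e,e}|)$. Thus, at every point,
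\[
|g|^2\leq\frac{128d}{\eta^2}\sum_{e\in\mathcal E}\Big(|z_{e,e}|^2+\sum_{b\in\mathcal B_e}|z_{e,e+\eta b}|^2\Big).
\]
Now~\eqref{eq:total} and~\eqref{eq:relative} give $\log(1/\varepsilon)\leq C\eta^{-3}\log(w/\varepsilon)$, which is the required bound on $w$.
\end{proof}

The covering theorem follows by choosing paths greedily and smoothing them at the scale of the cubes to be covered.

\begin{proof}[Proof of Theorem~\ref{thm:main3}(2)]
Countable unions of $\F_A$-tube null sets are $\F_A$-tube null. So it suffices to treat a set $Y\subset[0,1)^d$ with $\dimh Y<d-\kappa$ for some $\kappa>0$. Given $k_0$, we can cover $Y$ by $\bigcup_{k\geq k_0}\mathcal Q_k$, where $\mathcal Q_k$ consists of at most $2^{(d-\kappa)k}$ dyadic subcubes of $[0,1)^d$ of side $2^{-k}$.

Fix $k$ and write $\delta:=2^{-k}$, $\eta:=\omega_A(\delta)/2$ and $\beta:=c_0\kappa\eta^3$. Let $\mathcal Q$ be a non-empty subfamily of $\mathcal Q_k$. Apply Proposition~\ref{prop:longpath} to the union $G$ of all integer translates of the interiors of its cubes. The density of $G$ is $\varepsilon=\delta^d\#\mathcal Q\leq\delta^\kappa$, so we obtain an $(e,\eta)$-path that spends time at least $\frac12\varepsilon\delta^{-\beta}$ in $G$.

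This path meets at most $3^d$ cubes of the unit grid. Since its velocity satisfies $v\cdot e=1$, it spends time at most $\sqrt d\,\delta$ in any cube of side $\delta$. Hence one of its integer translates meets at least $c\,\delta^{d-1-\beta}\#\mathcal Q$ members of $\mathcal Q$. We start with $\mathcal Q=\mathcal Q_k$, discard the cubes that are met, and repeat. Since $\#\mathcal Q_k\leq2^{dk}$, all cubes are discarded after at most $1+Ck\delta^{1-d+\beta}$ steps.

Let $\gamma$ be one of the chosen paths. Extend it with velocity $e$ and put $\widetilde\gamma(s):=\delta^{-1}\int_s^{s+\delta}\gamma$ for $0\leq s\leq1$. Then $|\widetilde\gamma-\gamma|\leq2\delta$ and $\widetilde\gamma'\in V_{e,\eta}$. Moreover,
\[
|\widetilde\gamma'(s)-\widetilde\gamma'(s')|\leq2\eta\min\{1,|s-s'|/\delta\}\leq\omega_A(|s-s'|),
\]
because $\omega_A(r)$ is increasing and $\omega_A(r)/r$ is decreasing for $A\leq1$. The speed of $\widetilde\gamma$ lies in $[1,2]$. Normalising the velocity therefore does not increase these differences, and passing to arc length does not decrease $|s-s'|$. So $\widetilde\gamma$, parametrised by arc length, belongs to $\F_A$. Its $(\sqrt d+3)\delta$-neighbourhood contains every cube met by $\gamma$.

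Since $\eta\geq ck^{-A}$, we have covered $Y$ by neighbourhoods of curves in $\F_A$ whose radii satisfy
\[
\sum_ir_i^{d-1}\leq C\sum_{k\geq k_0}\Big(2^{-k}+k\exp(-c\kappa k^{1-3A})\Big).
\]
As $A<1/3$, the right hand side tends to $0$ when $k_0\to\infty$.
\end{proof}

\begin{remark}
We have not tried to optimise $A_d$, and our arguments do not determine the critical dimension for $\F_A$ when $1/3\leq A<A_d$. In particular, we do not know whether it jumps from $d$ to $d-1$ at a single exponent or takes intermediate values.
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{Alb93}
G. Alberti, Rank one property for derivatives of functions with bounded variation, Proc. Roy. Soc. Edinburgh Sect. A {\bf 123} (1993), 239--274.

\bibitem{ACP05}
G. Alberti, M. Cs\"ornyei, and D. Preiss, Structure of null sets in the plane and applications, in {\it European Congress of Mathematics}, 3--22, Eur. Math. Soc., Z\"urich, 2005.

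\bibitem{Cai25}
H. Cairo, A counterexample to the Mizohata-Takeuchi conjecture, arXiv:2502.06137.

\bibitem{CSV07}
A. Carbery, F. Soria, and A. Vargas, Localisation and weighted inequalities for spherical Fourier means, J. Anal. Math. {\bf 103} (2007), 133--156.

\bibitem{DR16}
G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. {\bf 184} (2016), 1017--1039.

\bibitem{Fal14}
K. J. Falconer, {\it Fractal Geometry: Mathematical Foundations and Applications}, 3rd edn., Wiley, Chichester, 2014.

\bibitem{Har11}
V. Harangi, The Koch snowflake curve is tube-null, Proc. Amer. Math. Soc. {\bf 139} (2011), 1375--1381.

\bibitem{Hor83}
J. D. Horton, Sets with no empty convex $7$-gons, Canad. Math. Bull. {\bf 26} (1983), 482--484.

\bibitem{PSSW}
A. Py\"or\"al\"a, P. Shmerkin, V. Suomala, and M. Wu, Covering the Sierpi\'nski carpet with tubes, arXiv:2006.00499.

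\bibitem{SS15}
P. Shmerkin and V. Suomala, Sets which are not tube null and intersection properties of random measures, J. Lond. Math. Soc. {\bf 91} (2015), 405--422; arXiv:1204.5883.

\bibitem{SS18}
P. Shmerkin and V. Suomala, Spatially independent martingales, intersections, and applications, Mem. Amer. Math. Soc. {\bf 251} (2018), no. 1195.

\bibitem{Sta59}
A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, Information and Control {\bf 2} (1959), 101--112.

\bibitem{Xiao}
J.-C. Xiao, Self-embedding similitudes of Bedford-McMullen carpets with dependent ratios, arXiv:2412.02123.

\end{thebibliography}

\end{document}
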